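\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\K}{\mathsf K}
\newcommand{\B}{\mathsf B}
\newcommand{\D}{\mathsf D}
\newcommand{\pp}{\mathsf p}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\err}{\operatorname{err}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textbf{#1}}}

\title[Sharp spectral convergence of the graph Laplacian]{Sharp rates in $L^\infty$ for the spectral convergence of the graph Laplacian, with heat kernel reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

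\begin{document}

\begin{abstract}
We study the kernel normalized graph Laplacian, with a Gaussian kernel of bandwidth $\eps$, built from $n$ random samples on a closed $d$-dimensional manifold. Its eigenvalues approximate those of the Laplace--Beltrami operator with error $O(\eps^2+1/(n\eps^d))$. Its eigenvectors, and the heat kernel reconstructed from them, converge in $L^\infty$ with the additional error $O(\eps\sqrt{\log n/(n\eps^d)})$. The resulting rates are $n^{-2/(d+2)}$ and $(\log n/n)^{2/(d+2)}$. Multiple eigenvalues are allowed, and for $d\ge2$ it suffices that $n\eps^d$ exceed a constant. Lower bounds show that the error of the eigenpairs has exactly this order, on every manifold and for every density, apart from finitely many eigenpairs.
\end{abstract}

\maketitle

\section{Introduction}

The graph Laplacian (GL) of a point cloud is the matrix behind diffusion maps, Laplacian eigenmaps and spectral clustering. When $n$ points are drawn from a closed $d$-dimensional manifold, the low eigenpairs of the GL approximate those of a Laplace operator. This paper determines the size of the error for the kernel normalized GL of Coifman and Lafon \cite{CL}, whose limit is the Laplace--Beltrami operator for any sampling density.

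We first recall what is known. Pointwise consistency is treated in \cite{CL,Singer}, and spectral convergence without a rate in \cite{BN}. Rates were obtained by variational methods in \cite{BIK,GGHS}. For compactly supported kernels, the rate $(\log n/n)^{1/(d+4)}$ is proved in \cite{CG} for eigenvalues and for eigenvectors in $L^2$, and in \cite{CGL} for eigenvectors in $L^\infty$. Flat tori are studied in \cite{WR}. For the kernel normalized GL with the Gaussian kernel, Dunson, Wu and Wu \cite{DWW} prove the rate $(\log n/n)^{3/(8d+26)}$ for eigenvalues and $(\log n/n)^{1/(8d+16)}$ for eigenvectors in $L^\infty$, and use these to reconstruct the heat kernel. For the same matrix, and up to logarithms, Cheng and Wu \cite{CW} obtain $n^{-2/(d+4)}$ for eigenvalues and $n^{-2/(d+6)}$ for eigenvectors in $L^2$. In \cite{CW2} they approximate the heat semigroup in $L^\infty$ at the rate $n^{-2/(d+6)}$. For the unnormalized GL, Garc\'ia Trillos, Li and Venkatraman \cite{GLV} reach $n^{-2/(d+4)}$, up to logarithms, for eigenvalues and for eigenvectors in $H^1$. Divol \cite{Divol} removes the logarithms for a related GL, with a stochastic error $(n\eps^d)^{-1/2}$ valid on very general spaces, and predicts that the eigenvector error in $L^2$ is smaller by a factor $\eps$. Fluctuations are studied in \cite{LGLS,BP}. Faster rates are available for other estimators when the manifold is known \cite{CD}, and Poisson clouds in Euclidean space are treated by homogenization in \cite{AV}. To our knowledge, the best rates for a GL on a general closed manifold have so far been $n^{-2/(d+4)}$ for eigenvalues and $(\log n/n)^{1/(d+4)}$ for eigenvectors in $L^\infty$.

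We show that in the setting of \cite{DWW} the rates are $n^{-2/(d+2)}$ and $(\log n/n)^{2/(d+2)}$, and we prove matching lower bounds. The kernel normalization is usually viewed as a correction for a nonuniform density. The point of the proof is that it also cancels the sampling noise to first order. What is left of the first order noise is removed by an explicit corrector, which is essentially one step of local averaging. The use of a corrector, and of a negative Sobolev norm for the residual, is taken from homogenization theory and from \cite{AV,GLV}. We pass to $L^\infty$ by the truncation method of De Giorgi and Stampacchia \cite{Stam}, with degenerate weights controlled by their moments as in \cite{Tru}.

Section \ref{sec:back} gives background, and Section \ref{sec:main} states the results. Section \ref{sec:facts} collects general tools. The upper bounds are proved in Sections \ref{sec:spec} and \ref{sec:heat}, and the lower bounds in Section \ref{sec:low}. Two probabilistic lemmas are proved in the Appendix. Throughout, $C$ and $c$ are positive constants depending on the manifold, the density and the confidence exponent $\beta$, while $\kappa$ depends only on $d$. They may change from line to line.

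\section{Background on the heat kernel and Gaussian smoothing}\label{sec:back}

Let $M\subset\mathbb R^D$ be a smooth, closed, connected submanifold of dimension $d$, with volume measure $V$ and Laplace--Beltrami operator $\Delta$. We write $|x-y|$ for the Euclidean distance, which is comparable to the geodesic distance, and $B(x,r)=\{y\in M:|x-y|<r\}$. The norms $L^q$, $H^j$, $C^j$ refer to $(M,V)$, and integrals with no measure indicated are taken against $V$.

Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta$, with orthonormal eigenfunctions $\phi_k$. Denote by $E(\lambda)$ the eigenspace of $\lambda$ and by $E_{\le\ell}$ the sum of the $E(\lambda)$ with $\lambda\le\ell$. By Weyl's law and elliptic regularity,
\begin{equation}\label{weyl}
\lambda_k\asymp k^{2/d},\qquad \|f\|_{C^j}\le C_j\,\ell^{(j+d)/2}\|f\|_{L^2}\quad(f\in E_{\le\ell},\ \ell\ge1).
\end{equation}
The heat kernel is $\mathsf H(x,y,t)=\sum_ke^{-\lambda_kt}\phi_k(x)\phi_k(y)$. Put
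\[
k_\eps(x,y)=(4\pi\eps^2)^{-d/2}e^{-|x-y|^2/4\eps^2},\qquad \K f(x)=\int k_\eps(x,y)f(y)\,dV(y).
\]
The substitution $y=\exp_x(\eps u)$ and Taylor's formula give the standard expansion (cf.\ \cite[Lemma 8]{CL})
\begin{equation}\label{Kexp}
\K f=f+\eps^2(\Delta f+h_Mf)+\eps^4\K_2f+O(\eps^6).
\end{equation}
Here $h_M$ is a smooth function, and $\K_2-\frac12\Delta^2$ is a differential operator of order at most three. The expansion holds in each $C^j$ norm, with a remainder controlled by finitely many derivatives of $f$.

\section{The graph Laplacian and the main results}\label{sec:main}

\subsection{The graph Laplacian}

\begin{assumption}\label{ass:data}
The points $x_1,\dots,x_n$ are i.i.d.\ on $M$ with a smooth positive density $\pp$.
\end{assumption}

Define
\[
\hat q(x)=\frac1n\sum_jk_\eps(x,x_j),\qquad W_{ij}=\frac{k_\eps(x_i,x_j)}{n^2\hat q(x_i)\hat q(x_j)},\qquad \D_{ii}=\sum_jW_{ij},
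\]
with $\D$ diagonal. The transition matrix is $A=\D^{-1}W$, and the kernel normalized GL is $L=(A-I)/\eps^2$. Constant factors cancel in $A$, so this is the matrix of \cite{DWW}. Let $0=\mu_0\le\dots\le\mu_{n-1}$ be the eigenvalues of $-L$, and let $v_k$ be eigenvectors with $v_k^\top\D v_l=\delta_{kl}$. The normalization used in \cite{DWW} is
\[
\tilde v_k=\frac{v_k}{\sqrt{Z(v_k^2)}},\qquad Z(g)=\frac{|S^{d-1}|\eps^d}{d}\sum_j\frac{g(x_j)}{\mathbb N(j)},
\]
where $\mathbb N(j)$ is the number of sample points in $B(x_j,\eps)$ and vectors are viewed as functions on the sample. We treat both normalizations.

\subsection{Spectral convergence and heat kernel reconstruction}

Set
\[
N=n\eps^d,\qquad \delta=\sqrt{\frac{\log n}{N}},\qquad \rho=\eps^2+\frac1N,\qquad \cR=\rho+\eps\delta .
\]

\begin{assumption}\label{ass:band}
For a sufficiently large constant $C_0=C_0(M,\pp,\beta)$ we have $\eps\le1/C_0$, and
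\[
N\ge C_0\quad\text{if }d\ge2,\qquad N\ge C_0\sqrt{\log n}\quad\text{if }d=1 .
\]
\end{assumption}

Let $\Gamma_k$ be the smaller of $1$ and the distance from $\lambda_k$ to the other distinct eigenvalues of $-\Delta$.

\begin{theorem}[Spectral convergence]\label{thm:spec}
Fix $\beta>0$ and let Assumptions \ref{ass:data} and \ref{ass:band} hold. There are constants $C$ and $\kappa$ such that, with probability at least $1-n^{-\beta}$, the following holds for a suitable orthonormal eigenbasis $\{\phi_k\}$ of $\Delta$, which may depend on the sample. For every $k$ with $C(1+\lambda_k)^\kappa\rho\le1$,
\begin{align}
|\mu_k-\lambda_k|&\le C(1+\lambda_k)^\kappa\Big(\eps^2+\frac1{n\eps^d}\Big),\label{main1}\\
\max_j|v_k(j)-\phi_k(x_j)|&\le\frac{C(1+\lambda_k)^\kappa}{\Gamma_k}\Big(\eps^2+\frac1{n\eps^d}+\eps\sqrt{\frac{\log n}{n\eps^d}}\Big).\label{main2}
\end{align}
The bound \eqref{main2} also holds for $\tilde v_k$.
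\end{theorem}

For $1\le K\le n$ let $\mathsf H^{(K)}_t=\sum_{k<K}e^{-\mu_kt}v_kv_k^\top$.

\begin{theorem}[Heat kernel reconstruction]\label{thm:heat}
On the event of Theorem \ref{thm:spec}, for all $1\le K\le n$ and all $t\ge C\eps\log n$,
\[
\max_{i,j}\big|\mathsf H^{(K)}_t(i,j)-\mathsf H(x_i,x_j,t)\big|\le C(1+t^{-\kappa})\big(\cR+e^{-t\lambda_K/4}\big).
\]
The same holds with $\tilde v_k$ in place of $v_k$, which gives the estimator of \cite{DWW}.
\end{theorem}

No spectral gap enters \eqref{main1} or Theorem \ref{thm:heat}, and $K$ may be as large as $n$. Choosing the bandwidth gives the rates.

\begin{corollary}
Fix $k$ and $t>0$. If $\eps=n^{-1/(d+2)}$, then $|\mu_k-\lambda_k|=O(n^{-2/(d+2)})$. If $\eps=(\log n/n)^{1/(d+2)}$ and $K\ge C(\log n/t)^{d/2}$, then the eigenvalue error and the $L^\infty$ errors of the eigenvector and of the heat kernel are all $O((\log n/n)^{2/(d+2)})$. Each statement holds with probability at least $1-n^{-\beta}$ for large $n$.
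\end{corollary}

\begin{remark}
The usual connectivity condition $N\gtrsim\log n$ is not needed, because the tails of the Gaussian bridge the holes in the sample. For $d=1$, the condition $N\gtrsim\sqrt{\log n}$ is necessary. Indeed, with probability tending to one, each of $k+1$ fixed disjoint arcs contains an empty subarc of length $c_1\log n/n$. These gaps split the sample into $k+1$ groups. Since $A_{ij}\le W_{ij}/W_{ii}\le ne^{-|x_i-x_j|^2/4\eps^2}$, testing with vectors that are constant on each group gives $\mu_k\le Cn^4N^{-2}e^{-c(\log n)^2/N^2}$. This tends to $0$ if $N\le c_2\sqrt{\log n}$ with $c_2$ small.
\end{remark}

\subsection{Sharpness}

In this subsection Assumptions \ref{ass:data} and \ref{ass:band} hold (with $\beta=1$), and $n\to\infty$, $\eps\to0$, $N\to\infty$. We write $o_P(\rho)$ for a term whose ratio to $\rho$ tends to zero in probability. Put $w=\pp/\K\pp$. By \eqref{Kexp}, the population version of $L$ satisfies
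\begin{equation}\label{Dexp}
L_\eps f:=\frac1{\eps^2}\Big(\frac{\K(wf)}{\K w}-f\Big)=\Delta f+\eps^2\cD f+O(\eps^4),
\end{equation}
where $\cD-\frac12\Delta^2$ is a differential operator of order at most three, determined by $M$ and $\pp$.

\begin{theorem}[Leading term of the error]\label{thm:exp}
Fix an eigenvalue $\lambda$ of $-\Delta$. Up to $o_P(\rho)$, the numbers $\mu_k-\lambda$ with $\lambda_k=\lambda$ are the ordered eigenvalues of the following quadratic form on $E(\lambda)$:
\[
f\mapsto-\eps^2\int f\,\cD f-\frac{(4\pi)^{-d/2}}{n\eps^d}\int f^2\Big[\big(1-3^{-\frac d2-1}\big)\frac\lambda\pp+\big(1-2\cdot3^{-\frac d2-1}\big)\Delta\frac1\pp\Big].
\]
\end{theorem}

Let $\err_k=\min_{f\in E(\lambda_k)}\max_j|v_k(j)-f(x_j)|$.

\begin{theorem}[Lower bounds]\label{thm:low}
There is $k_0=k_0(M,\pp)$ such that, for each fixed $k\ge1$ and some $c_k>0$, the following hold with probability tending to one.
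\begin{enumerate}[(a)]
\item If $k\ge k_0$, then $\lambda_k-\mu_k\ge c_k\rho$.
\item If $N/\log n\to\infty$ and $n\eps^{d+4}\le1$, then $\err_k\ge c_k\eps\delta$.
\item If $\lambda_k$ is simple, $\cD\phi_k$ is not a multiple of $\phi_k$, and $n\eps^{d+2}\to\infty$, then $\err_k\ge c_k\eps^2$.
\item If $k\ge k_0$, then $|\mu_k-\lambda_k|+\err_k\ge c_k\cR$.
\end{enumerate}
\end{theorem}

Thus, for $k\ge k_0$, the error of the eigenvalue has exact order $\rho$ and the error of the eigenpair has exact order $\cR$. Over all bandwidths, $\min\rho\asymp n^{-2/(d+2)}$. Also $\min\cR\asymp(\log n/n)^{2/(d+2)}$ for $d\ge2$, while $\min\cR\asymp n^{-2/3}(\log n)^{1/3}$ for $d=1$. There is no conflict with the minimax rate $n^{-2/(d+4)}$ of \cite{GLV}, which concerns the $H^1$ norm and an operator that depends on the density.

\section{Some general tools}\label{sec:facts}

We begin with a notation for estimates at scale $\eps$. A function $g$ is identified with the measure $gV$ when convenient.

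\begin{definition}
A \emph{weight} is a function $\omega\ge0$ with $\omega(x)\le e^{C|x-y|/\eps}\omega(y)$ for all $x,y\in M$. For a function or tensor field $g$, we write $g\preceq\omega$ if $\eps^j|\nabla^jg|\le C\omega$ for $0\le j\le d$. For a signed measure $\alpha$, we write $\alpha\preceq\omega$ if
\[
\Big|\int g\,d\alpha\Big|\le C\eps^d\omega(z)\max_{j\le d}\eps^j\|\nabla^jg\|_\infty
\]
for all $z\in M$ and all $g\in C^d$ supported in $B(z,2\eps)$. A term that is $\preceq\omega$ is denoted by $\mathcal O(\omega)$. The class $\cK$ consists of the kernels $a=a_\eps$ with
\[
\eps^{i+j}|\nabla_x^i\nabla_y^ja(x,y)|\le C\eps^{-d}e^{-c|x-y|^2/\eps^2},\qquad i,j\le d+1 .
\]
We write $a\alpha(x)=\int a(x,y)\,d\alpha(y)$, and $a^*$ for the transposed kernel.
\end{definition}

Sums, products, positive powers and minima of weights are weights, and every weight satisfies
\begin{equation}\label{wsup}
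\|\omega\|_{L^\infty}\le C\eps^{-d/q}\|\omega\|_{L^q}.
\end{equation}
For signed measures $\alpha,\alpha'$ define
\begin{align*}
\cL_\alpha u(x)&=\eps^{-2}\int k_\eps(x,y)(u(x)-u(y))\,d\alpha(y),\\
\cE_{\alpha,\alpha'}(u,g)&=\frac1{2\eps^2}\iint k_\eps(x,y)(u(x)-u(y))(g(x)-g(y))\,d\alpha(x)\,d\alpha'(y).
\end{align*}
By symmetry, $2\cE_{\alpha,\alpha'}(u,g)=\int g\,\cL_{\alpha'}u\,d\alpha+\int g\,\cL_\alpha u\,d\alpha'$. A repeated argument of a bilinear form is written once.

\begin{lemma}\label{lem:calc}
\begin{enumerate}[(a)]
\item The class $\cK$ is closed under transposition and composition. If $\Phi\in C^\infty(M\times M)$ vanishes to order $j\ge0$ on the diagonal, then $\Phi k_\eps\in\eps^j\cK$.
\item If $g\preceq\omega$ and $\alpha\preceq\omega'$, then $g\alpha\preceq\omega\omega'$ and $|\int g\,d\alpha|\le C\int\omega\omega'$.
\item If $a\in\cK$ and $\alpha\preceq\omega'$, then $a\alpha\preceq\omega'$ and $\eps\nabla(a\alpha)\preceq\omega'$. If also $\nabla g\preceq\omega$, then $\int a(\cdot,y)(g(y)-g(\cdot))\,d\alpha(y)\preceq\eps\omega\omega'$.
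\item If $\alpha,\alpha',\nabla u,\nabla g$ are $\preceq\omega_1,\omega_2,\omega_3,\omega_4$ respectively, then $|\cE_{\alpha,\alpha'}(u,g)|\le C\int\omega_1\omega_2\omega_3\omega_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by differentiation, since the Gaussian absorbs powers of $|x-y|/\eps$. For the other parts, use a smooth partition of unity at scale $\eps$ and the Leibniz rule. If $\nabla g\preceq\omega$, integration along a geodesic shows that $g(y)-g(x)$ and its scaled derivatives are bounded by $C\eps\,\omega(x)e^{C|x-y|/\eps}$. The Gaussian absorbs this exponential, as well as those that come from moving a weight from $y$ to $x$.
\end{proof}

We use three concentration inequalities.

\begin{lemma}\label{lem:conc}
\begin{enumerate}[(a)]
\item \textup{(Talagrand--Bousquet \cite[Chapter 12]{BLM})} Let $Y_j$ be i.i.d.\ centered vectors in a separable Banach space, with $\|Y_j\|\le b$. Let $\sigma^2=\sup_{\|\varphi\|\le1}\sum_j\mathbb E\varphi(Y_j)^2$ and $X=\|\sum_jY_j\|$. Then $X\le2\mathbb EX+\sigma\sqrt{2u}+2bu$ with probability at least $1-e^{-u}$.
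\item \textup{(McDiarmid \cite[Chapter 6]{BLM})} If $X=X(x_1,\dots,x_n)$ changes by at most $b$ when one point is changed, then $\mathbb P(X>\mathbb EX+u)\le e^{-2u^2/nb^2}$.
\item \textup{(Burkholder \cite{Burk}, applied to the Doob martingale)} If $X_j$ does not depend on $x_j$ and $q\ge2$, then $\|X-\mathbb EX\|_{L^q(\mathbb P)}^2\le C_q\sum_j\|X-X_j\|^2_{L^q(\mathbb P)}$.
\end{enumerate}
\end{lemma}

Finally, for each fixed $\tau>0$,
\begin{equation}\label{logs}
\rho\ge n^{-2/(d+2)}\ge n^{-2/3},\qquad \eps^\tau(\log n)^2/N\le C_\tau\rho .
\end{equation}
The second bound is clear if $\eps^\tau(\log n)^2\le1$. Otherwise $\eps\ge(\log n)^{-2/\tau}$, and then $(\log n)^2/N\le C_\tau\eps^2$. In particular $\eps\delta^2\le C\rho$ and $\cR\le C\sqrt\rho$.

\section{Proof of Theorem \ref{thm:spec}}\label{sec:spec}

\subsection{Notation and the random input}

Let $\mathsf P_n$ be the empirical measure, and put
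\[
\xi=\mathsf P_n/\pp-V,\qquad \nu=\mathsf P_n/\hat q,\qquad m=(\K\nu)\,\nu .
\]
Then $m(\{x_j\})=\D_{jj}$. For functions on the sample, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_q$ refer to $m$. With $\cE=\cE_{\nu,\nu}$ we have
\[
-L\psi=\cL_\nu\psi/\K\nu,\qquad\langle-L\psi,\psi'\rangle=\cE(\psi,\psi').
\]
On $B(z,\eps)$ we have $\hat q\ge c\eps^{-d}\mathsf P_n(B(z,\eps))$. Hence $\nu(B(z,\eps))\le C\eps^d$ for every sample. It follows that $\nu\preceq1$, that $m\le C\nu$, and that $\int\omega\,d\nu\le C\int\omega$ for every weight $\omega$.

Fix $s=6d$ and $s'=s/(s-1)$, and define
\begin{gather*}
\|\psi\|_{1,q}^q=\iint\Big(|\psi(x)|+\frac{|\psi(x)-\psi(y)|}{\eps}\Big)^qk_\eps(x,y)\,d\nu(x)\,d\nu(y),\\
\|r\|_*=\sup_{\|\psi\|_{1,s'}\le1}\langle r,\psi\rangle+\eps^2\|r\|_\infty .
\end{gather*}
Note that $\|\psi\|_{1,2}^2\asymp\|\psi\|_2^2+\cE(\psi)$ and $\|\psi\|_{s'}\le\|\psi\|_{1,s'}\le C\|\psi\|_{1,2}$. Let $\theta(x,y)=\eps^{-d}e^{-|x-y|^2/\eps^2}$.

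The sample enters through two weights. The first measures the noise at scale $\eps$, and the second measures the holes.

\begin{lemma}\label{lem:random}
There are random weights $\Xi_0$ and $\Lambda\ge1$ with $\xi\preceq\Xi_0$, $\mathbb E\int\Xi_0^2\le C/N$ and $(\theta\nu)^{-(d+3)}\le\Lambda$, such that with probability at least $1-\frac12n^{-\beta}$,
\[
\|\Xi_0\|_{L^\infty}\le C(\delta+\delta^2),\qquad\|\Xi_0\|_{L^{3s}}\le C\sqrt\rho,\qquad\|\Lambda\|_{L^{3s}}\le C .
\]
\end{lemma}

\begin{lemma}\label{lem:Z}
With probability at least $1-\frac12n^{-\beta}$, we have $|Z(g)-\int g|\le C\rho\|g\|_{C^1}$ for all products $g=\phi_k\phi_l$, $k,l\le n$, of a fixed eigenbasis.
\end{lemma}

Both lemmas are proved in the Appendix. From here to the end of Section \ref{sec:heat} we work on these two events, and the argument is deterministic. Put $\Xi=\eps+\Xi_0$. By H\"older's inequality and \eqref{wsup},
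\begin{equation}\label{wb}
\|\Lambda\Xi^2\|_{L^s}+\eps\|\Lambda\Xi^2\|_{L^\infty}\le C\rho,\qquad\|\Lambda\|_{L^\infty}\le C\eps^{-1/18},\qquad \K\nu\ge c/\Lambda .
\end{equation}

\subsection{The effect of the kernel normalization}

Let $\eta=\nu-V$, and put
\[
\eta_1=\xi-\K\xi,\qquad\eta_2=-(\K\xi)\,\eta_1,\qquad b(x,y)=k_\eps(x,y)\Big(\frac{\pp(y)}{\K\pp(x)}-1\Big)\in\eps\cK .
\]

\begin{lemma}\label{lem:nu}
We have $\eta\preceq\min(1,\Xi)$ and $\eta=\eta_1+\eta'$, where
\[
\eta'\preceq\Xi^2,\qquad\eta'=(w-1)-b\xi+\eta_2+\mathcal O(\Xi^3).
\]
If $F\preceq\omega$ and $\nabla F\preceq\omega$, then
\begin{equation}\label{mass}
\Big|\int F\,d\eta_1\Big|+\Big|\int F\,dm-\int F\Big|\le C\int\Xi^2\omega .
\end{equation}
\end{lemma}

\begin{proof}
We have $\hat q=(1+h)\K\pp$ with $h=\K\xi+b\xi\preceq\Xi$, so $\nu=w(V+\xi)/(1+h)$. Also $w-1\preceq\eps^2$. Consider test functions supported in $B(z,2\eps)$. If $\Xi(z)\le c$ with $c$ small, then $|h|\le\frac12$ on this ball, and the expansions follow from
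\[
\frac{V+\xi}{1+h}=V+\Big(1-h+\frac{h^2}{1+h}\Big)(\xi-h).
\]
If $\Xi(z)>c$, they follow by bounding each term separately, using $\nu\preceq1$.

For \eqref{mass}, Lemma \ref{lem:calc}(c) and $\K1-1\preceq\eps^2$ give $F-\K F\preceq\eps\omega$. Hence $\int F\,d\eta_1=\int(F-\K F)\,d\xi$ is at most $C\int\eps\Xi\omega\le C\int\Xi^2\omega$ in absolute value. The same bound then holds for $\int F\,d\eta$. Finally,
\[
\int F\,dm=\int F\,\K1+\int(\K F+F\,\K1)\,d\eta+\int F\,\K\eta\,d\eta,
\]
and $\K F+F\,\K1=2F+\mathcal O(\eps\omega)$.
\end{proof}

\subsection{Interpolation and stability in $L^\infty$}

In the spirit of \cite{BIK}, we extend a function $\psi$ on the sample to $M$ by $S\psi=\theta(\psi\nu)/\theta\nu$. Define
\begin{gather*}
\partial\psi(x)=\eps^{-1}\int k_\eps(x,y)|\psi(x)-\psi(y)|\,d\nu(y),\\
G(x)=\eps^{-d}\iint e^{-|x-y|/\eps}\Big(|\psi(y)|+\frac{|\psi(y)-\psi(z)|}\eps\Big)k_\eps(y,z)\,d\nu(y)\,d\nu(z).
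\end{gather*}
Then $G$ is a weight. By Jensen's inequality, $\|G\|_{L^q}+\|\partial\psi\|_{L^q(\nu)}\le C\|\psi\|_{1,q}$.

\begin{lemma}\label{lem:S}
\begin{enumerate}[(a)]
\item $S\psi\preceq\Lambda G$ and $\nabla S\psi\preceq\Lambda G$. On the sample, $|\psi-S\psi|\le C\eps\Lambda\,\partial\psi$.
\item $\|\psi\|_2\le C\big(m\{\psi\ne0\}^{2/s}+\eps^{1/2}\big)\|\psi\|_{1,2}$.
\item Let $1\le\ell\le\eps^{-2}$, and let $g_\ell$ be the $L^2$ projection of $S\psi$ on $E_{\le\ell}$. Then $\|g_\ell\|_{L^2}\le C\|\psi\|_{1,2}$ and $\|\psi-g_\ell\|_2\le C\ell^{-1/4}\|\psi\|_{1,2}$.
\item $\#\{k:\mu_k\le\mu\}\le C(1+\mu)^d$ for $0\le\mu\le c/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\tilde\theta=\eps^{-d}e^{-3|x-y|^2/4\eps^2}$. Subtract the constant $S\psi(x)$ from $\psi$ and differentiate the quotient at $x$. For $1\le j\le d+1$ this gives
\[
\eps^j|\nabla^jS\psi(x)|\le C\Lambda(x)\iint\tilde\theta(x,y)\tilde\theta(x,z)|\psi(y)-\psi(z)|\,d\nu(y)\,d\nu(z).
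\]
The same integral, with $|\psi(y)|$ in place of the difference, bounds $|S\psi(x)|$. Since $|y-z|^2\le2|x-y|^2+2|x-z|^2$, we have $\tilde\theta(x,y)\tilde\theta(x,z)\le C\eps^{-d}e^{-|x-y|/\eps}k_\eps(y,z)$. This proves the first two bounds. The third follows from $\theta\le Ck_\eps$.

(b) Define $q$ and $\sigma$ by $\frac1q=\frac12+\frac1{3s}$ and $\frac1\sigma=\frac12-\frac2s$. By (a) and H\"older's inequality, $\|S\psi\|_{W^{1,q}}\le C\|\psi\|_{1,2}$. The Sobolev embeddings then give
\begin{equation}\label{sob}
\|S\psi\|_{L^\sigma}+\|S\psi\|_{H^{1/2}}\le C\|\psi\|_{1,2}.
\end{equation}
Put $\bar g(x)=\eps^{-d}\int_{B(x,\eps)}|S\psi|$. By (a), $|\psi|\le C\bar g+C\eps\Lambda(G+\partial\psi)$ on the sample. By \eqref{wb}, the second term has $\|\cdot\|_2$ norm at most $C\eps^{1/2}\|\psi\|_{1,2}$. Jensen's inequality gives $\|\bar g\|_\sigma\le C\|S\psi\|_{L^\sigma}$. Now apply H\"older's inequality on $\{\psi\ne0\}$.

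(c) By (a) and \eqref{wb}, the quantities $\|\psi-S\psi\|_2$ and $\eps^j\|\nabla^jS\psi\|_{L^2}$, $1\le j\le d$, are at most $C\eps^{1/2}\|\psi\|_{1,2}$. By \eqref{sob} and $\ell\le\eps^{-2}$, the quantities $\|S\psi-g_\ell\|_{L^2}$ and $\eps^j\|\nabla^jg_\ell\|_{L^2}$, $1\le j\le d$, are at most $C\ell^{-1/4}\|\psi\|_{1,2}$. The Sobolev embedding on balls of radius $\eps$ gives $\|F\|_2\le C\sum_{j\le d}\eps^j\|\nabla^jF\|_{L^2}$ for smooth $F$. Apply this to $F=S\psi-g_\ell$.

(d) Take $\ell=C(1+\mu)^2$. By (c), the linear map $\psi\mapsto g_\ell$ is injective on the span of the $v_k$ with $\mu_k\le\mu$. Conclude by \eqref{weyl}.
\end{proof}

\begin{proposition}\label{prop:stab}
If $(-L-\lambda)e=r$ with $0\le\lambda\le\frac12\eps^{-2}$, then
\[
\|e\|_\infty\le C\big(\|r\|_*+(1+\lambda)^{3d}\|e\|_2\big).
\]
In particular, $\|v_k\|_\infty\le C(1+\mu_k)^{3d}$ whenever $\mu_k\le\frac12\eps^{-2}$.
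\end{proposition}

\begin{proof}
\step{Step 1, truncation:} Suppose that $\langle(I-L)e,\psi\rangle\le\|\psi\|_{1,s'}$ for all $\psi$. We claim that $\|Ae\|_\infty\le C$. For $t\ge0$ let $\psi_t=(e-t)_+$ and $y(t)=\max(m\{e>t\},\eps^d)$. The pairs with at least one endpoint in $\{e>t\}$ have measure at most $2y(t)$ for $k_\eps\,d\nu\,d\nu$. Hence
\[
c\|\psi_t\|_{1,2}^2\le\cE(e,\psi_t)+\langle e,\psi_t\rangle\le\|\psi_t\|_{1,s'}\le Cy(t)^{\frac12-\frac1s}\|\psi_t\|_{1,2}.
\]
Since $\eps^{1/2}\le y(t)^{2/s}$, Lemma \ref{lem:S}(b) gives $\|\psi_t\|_2\le C_1y(t)^{\frac12+\frac1s}$. By Chebyshev's inequality,
\[
y\big(t+\sqrt2\,C_1y(t)^{1/s}\big)\le\max\big(y(t)/2,\eps^d\big).
\]
Iterate from $t=0$. The increments decrease geometrically until $y$ reaches $\eps^d$, so $y(t_*)=\eps^d$ for some $t_*\le C$. Thus $\|\psi_{t_*}\|_2\le C\eps^{d/2+1/6}$. On the other hand, Jensen's inequality and \eqref{wb} give, for any $\psi$,
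\[
|A\psi(x)|^2\le\frac{\K(\psi^2\nu)(x)}{\K\nu(x)}\le C\eps^{-d}\|\Lambda\|_{L^\infty}^2\|\psi\|_2^2\le C\eps^{-d-1/9}\|\psi\|_2^2 .
\]
Therefore $Ae\le t_*+A\psi_{t_*}\le C$. The same argument applies to $-e$.

\step{Step 2, conclusion:} We have $(I-L)e=r+(1+\lambda)e$ and $(1-\eps^2\lambda)e=Ae+\eps^2r$. By Step 1 and homogeneity, $\|e\|_\infty\le C\|r\|_*+C(1+\lambda)\|e\|_s$. Now use $\|e\|_s\le\|e\|_\infty^{1-2/s}\|e\|_2^{2/s}$ and Young's inequality.
\end{proof}

\subsection{The corrector}

For smooth $f$ define
\[
\B(x,y)=k_\eps(x,y)(f(y)-f(x)),\qquad\chi_f=\B\xi,\qquad Jf=f+\chi_f .
\]
We normalize $\|f\|_{C^\kappa}\le1$, with $\kappa$ large enough for the finitely many derivatives used below. Since $\B\in\eps\cK$,
\begin{equation}\label{chi}
\chi_f\preceq\eps\Xi_0\le\Xi^2,\qquad\nabla\chi_f\preceq\Xi,\qquad\|\chi_f\|_\infty\le C\cR .
\end{equation}
The function $\cL_{\eta_1}f$ has size $\Xi/\eps$. The next lemma shows that the corrector cancels it to leading order.

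\begin{lemma}\label{lem:comm}
We have $\cL_{\eta_1}f+\cL_V\chi_f\preceq\Xi$. If $\nabla g\preceq\omega$, then
\begin{equation}\label{cancel}
\big|2\cE_{V,\eta_1}(f,g)+\cE_{V,V}(\chi_f,g)\big|\le C\eps\int\Xi\,\omega .
\end{equation}
\end{lemma}

\begin{proof}
We have $\cL_{\eta_1}f=-\eps^{-2}\B(I-\K)\xi$ and $\cL_V\chi_f=\eps^{-2}\big((\K1)\B-\K\B\big)\xi$. Their sum is $a\xi$, where
\[
\eps^2a=(\K1-1)\B+(\B\K-\K\B).
\]
The first term lies in $\eps^3\cK$. The commutator has the kernel
\[
\int k_\eps(x,z)k_\eps(z,y)\big(2f(z)-f(x)-f(y)\big)\,dV(z).
\]
Regard $\nabla f(z)$ as a vector in $\mathbb R^D$. The function $\Phi(z,x)=f(x)-f(z)-\nabla f(z)\cdot(x-z)$ vanishes to second order on the diagonal, and
\[
2f(z)-f(x)-f(y)=-\Phi(z,x)-\Phi(z,y)-\nabla f(z)\cdot(x+y-2z).
\]
Moreover,
\[
k_\eps(x,z)k_\eps(z,y)\,\nabla f(z)\cdot(x+y-2z)=2\eps^2\,\nabla f(z)\cdot\nabla_z\big(k_\eps(x,z)k_\eps(z,y)\big).
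\]
After integration by parts on $M$, the kernel of the commutator becomes
\[
\int k_\eps(x,z)k_\eps(z,y)\big(2\eps^2\Delta f(z)-\Phi(z,x)-\Phi(z,y)\big)\,dV(z),
\]
which lies in $\eps^2\cK$. Hence $a\in\cK$, and the first claim follows.

The expression in \eqref{cancel} equals
\[
\int g\,a\xi+\int g\,\cL_Vf\,d\eta_1=\int Tg\,d\xi,\qquad Tg=a^*g+(I-\K)(g\,\cL_Vf).
\]
This identity holds for every signed measure $\xi$, and the expression vanishes for constant $g$. Hence $T1=0$, and therefore
\[
Tg(x)=\int\big(a(y,x)-k_\eps(x,y)\cL_Vf(y)\big)(g(y)-g(x))\,dV(y)\preceq\eps\omega .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cons}
For smooth $f$, $\|-LJf+J\Delta f\|_*\le C\rho\|f\|_{C^\kappa}$.
\end{proposition}

\begin{proof}
By \eqref{chi} and \eqref{wb}, $\|\chi_{\Delta f}\|_*\le C\rho$. So it suffices to estimate $r=-LJf+\Delta f$. Put $R=\cL_\nu Jf+(\K\nu)\Delta f$. Then $r=R/\K\nu$ and $\langle r,\psi\rangle=\int R\psi\,d\nu$.

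\step{Step 1, a pointwise bound:} Write
\[
R=(\cL_Vf+\Delta f\,\K\nu)+(\cL_{\eta_1}f+\cL_V\chi_f)+\cL_{\eta'}f+\cL_\eta\chi_f .
\]
By \eqref{Kexp} we have $\cL_Vf=-\Delta f+O(\eps^2)$, and $\K\nu=1+O(\Xi)$. So the first bracket is $O(\Xi)$. So is the second, by Lemma \ref{lem:comm}. The last two terms are $O(\Xi^2/\eps)$ by Lemma \ref{lem:calc}(c). Since $\Xi\ge\eps$, we obtain $|R|\le C\Xi^2/\eps$. By \eqref{wb} and Lemma \ref{lem:S}(a),
\[
\eps^2\|r\|_\infty\le C\rho,\qquad\Big|\int R(\psi-S\psi)\,d\nu\Big|\le C\int\Lambda\Xi^2\,\partial\psi\,d\nu\le C\rho\|\psi\|_{1,s'} .
\]

\step{Step 2, smooth test functions:} Let $g=S\psi$ and $\omega=\Lambda G$, so that $g\preceq\omega$ and $\nabla g\preceq\omega$. Then
\begin{align*}
\int Rg\,d\nu={}&\Big[\cE_{V,V}(f,g)+\int g\Delta f\,dm\Big]+\big[2\cE_{V,\eta_1}(f,g)+\cE_{V,V}(\chi_f,g)\big]\\
&+2\cE_{V,\eta'}(f,g)+\cE_{\eta,\eta}(f,g)+\cE_{\eta,\nu+V}(\chi_f,g).
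\end{align*}
Each of the five terms is at most $C\int\Xi^2\omega$ in absolute value. This follows from \eqref{Kexp} and \eqref{mass} for the first, from \eqref{cancel} for the second, and from Lemma \ref{lem:calc}(d) for the others. Finally,
\[
\int\Xi^2\omega\le\|\Lambda\Xi^2\|_{L^s}\|G\|_{L^{s'}}\le C\rho\|\psi\|_{1,s'}.\qedhere
\]
\end{proof}

\subsection{Eigenvalues and eigenvectors}

Given $k$, we write $P$ for any quantity of the form $C(1+\lambda_k)^\kappa$. We call $k$ \emph{admissible} if $P\rho\le1$ for a sufficiently large such $P$. By \eqref{weyl}, the choice of $P$ can absorb the passage from $k$ to $C(k+1)$.

\begin{proposition}\label{prop:ev}
If $k$ is admissible, then $k<n$ and $|\mu_k-\lambda_k|\le P\rho$.
\end{proposition}

\begin{proof}
We may assume $k\ge1$. Let $\ell=C_1(1+\lambda_k)^2$, with $C_1$ a large constant. Then $\ell\le\eps^{-2}$. For $f,g\in E_{\le\ell}$ of unit norm, \eqref{weyl}, \eqref{mass}, \eqref{chi} and Proposition \ref{prop:cons} give $\|Jf\|_{1,2}\le P$ and
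\begin{equation}\label{forms}
\Big|\langle Jf,Jg\rangle-\int fg\Big|\le P\rho,\qquad|\cE(Jf,\psi)+\langle J\Delta f,\psi\rangle|\le P\rho\|\psi\|_{1,2}.
\end{equation}
Hence $|\cE(Jf)-\int|\nabla f|^2|\le P\rho$, and $J$ is injective on $E_{\le\ell}$. The min--max principle on $J\operatorname{span}(\phi_0,\dots,\phi_k)$ gives $\mu_k\le\lambda_k+P\rho$.

Let $\psi'\perp JE_{\le\ell}$, and let $g_\ell$ be the function given by Lemma \ref{lem:S}(c) for $\psi'$. Then
\[
\|\psi'\|_2^2=\langle\psi',\psi'-Jg_\ell\rangle\le(C\ell^{-1/4}+P\rho)\|\psi'\|_2\|\psi'\|_{1,2}.
\]
If $C_1$ is large, this implies $\cE(\psi')\ge2(1+\lambda_k)\|\psi'\|_2^2$.

Now consider the vectors $\psi=Jf+\psi'$, with $\psi'$ as above and $f\in E_{\le\ell}$ orthogonal to $\phi_0,\dots,\phi_{k-1}$. They form a subspace of codimension $k$. Since $\langle J\Delta f,\psi'\rangle=0$, \eqref{forms} gives
\begin{align*}
\cE(\psi)&\ge(\lambda_k-P\rho)\|f\|_{L^2}^2-P\rho\|f\|_{L^2}\cE(\psi')^{1/2}+\cE(\psi')\\
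&\ge(\lambda_k-P\rho)\|f\|_{L^2}^2+\lambda_k\|\psi'\|_2^2\ \ge\ (\lambda_k-P\rho)\|\psi\|_2^2 .
\end{align*}
Thus $\mu_k\ge\lambda_k-P\rho$.
\end{proof}

\begin{proposition}\label{prop:block}
Let $\mathcal I$ be an interval of indices whose largest element $k$ is admissible. Suppose that
\[
\Gamma=\min\{1,\ |\lambda_j-\lambda_l|:\ j\in\mathcal I,\ l\notin\mathcal I\}>0 .
\]
Then $\operatorname{span}\{\phi_j\}_{j\in\mathcal I}$ has an orthonormal basis $\{f_j\}_{j\in\mathcal I}$ with
\[
\|v_j-Jf_j\|_\infty+\|v_j-Jf_j\|_{1,2}\le P\rho/\Gamma .
\]
\end{proposition}

\begin{proof}
For $j\in\mathcal I$, both norms of $v_j$ and of $Jf_j$ are at most $P$, by Propositions \ref{prop:stab} and \ref{prop:ev} and by \eqref{chi}. So we may assume that $P\rho/\Gamma$ is small. Proposition \ref{prop:ev}, applied up to the index $k+1$, then gives $|\mu_l-\lambda_j|\ge\Gamma/2$ for $j\in\mathcal I$ and $l\notin\mathcal I$.

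Let $r_j=(-L-\lambda_j)J\phi_j$. By Proposition \ref{prop:cons}, $\|r_j\|_*\le P\rho$. Write
\[
J\phi_j=\sum_{l\in\mathcal I}c_{lj}v_l+e_j,\qquad e_j=\sum_{l\notin\mathcal I}\frac{\langle r_j,v_l\rangle}{\mu_l-\lambda_j}\,v_l .
\]
By duality, $\sum_l\langle r_j,v_l\rangle^2/(1+\mu_l)\le C\|r_j\|_*^2$. For $l\notin\mathcal I$ we have $(1+\mu_l)/|\mu_l-\lambda_j|\le P/\Gamma$. Hence $\|e_j\|_{1,2}\le P\rho/\Gamma$. Next,
\[
(-L-\lambda_j)e_j=r_j-\sum_{l\in\mathcal I}\langle r_j,v_l\rangle v_l ,
\]
and the right side has $\|\cdot\|_*$ norm at most $P\rho$. Proposition \ref{prop:stab} gives $\|e_j\|_\infty\le P\rho/\Gamma$.

By \eqref{forms}, the Gram matrix of the columns of $(c_{lj})$ is within $P\rho/\Gamma$ of the identity. By the polar decomposition, $(c_{lj})$ is within $P\rho/\Gamma$ of an orthogonal matrix $(o_{lj})$. Take $f_l=\sum_jo_{lj}\phi_j$.
\end{proof}

\subsection{End of the proof}

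The bound \eqref{main1} is Proposition \ref{prop:ev}. To get \eqref{main2}, apply Proposition \ref{prop:block} to $\mathcal I=\{j:\lambda_j=\lambda_k\}$, take the $f_j$ as the new eigenbasis, and use \eqref{chi}. The statement for $\tilde v_k$ follows from
\begin{equation}\label{Zv}
Z(v_k^2)\ge c\quad\text{for all }k,\qquad|Z(v_k^2)-1|\le P\rho\quad\text{for admissible }k .
\end{equation}
The first bound holds because $\D_{jj}\le C/(n\hat q(x_j))\le C\eps^d/\mathbb N(j)$.

For the second, \eqref{weyl} provides an index $l$ with $k<l\le C(k+1)$ and $\lambda_l-\lambda_{l-1}\ge1/P$. Proposition \ref{prop:block} with $\mathcal I=\{0,\dots,l-1\}$ gives a function $f\in E_{\le\lambda_l}$ of unit norm with $|v_k^2-f^2|\le P(\rho+\Xi^2)$ on the sample. Points of a ball of radius $\eps/2$ are all neighbors of one another, so
\begin{equation}\label{count}
\sum_{x_j\in B(z,\eps)}\frac1{\mathbb N(j)}\le C\qquad\text{for all }z\in M .
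\end{equation}
Hence $Z(\rho+\Xi^2)\le C\int(\rho+\Xi^2)\le C\rho$. Lemma \ref{lem:Z} gives $|Z(f^2)-1|\le P\rho$, and \eqref{Zv} follows. \qed

\section{Proof of Theorem \ref{thm:heat}}\label{sec:heat}

Let $K_1$ be the largest admissible index, and put $K'=\min(K,K_1)$. We may assume that $K_1\ge1$ and that $\mu_k\ge\lambda_k/2$ for $k\le K_1$. By \eqref{weyl}, $\lambda_{K_1}\ge c\rho^{1/(-\kappa)}$. Therefore
\[
e^{-t\lambda_{K'}/4}\le e^{-t\lambda_K/4}+Ct^{-\kappa}\rho ,
\]
and it suffices to bound the error by $C(1+t^{-\kappa})(\cR+e^{-t\lambda_{K'}/4})$. All matrix bounds below are entrywise.

\step{Step 1, the high modes:} We have $\sum_kv_k(i)^2=1/\D_{ii}\le1/W_{ii}\le n^3$. So the modes with $\mu_k>c/\eps$ contribute at most $n^3e^{-ct/\eps}\le1/n\le\rho$. By Proposition \ref{prop:stab} and Lemma \ref{lem:S}(d), the other modes with $k\ge K'$ contribute at most
\[
Ce^{-t\mu_{K'}/2}\sum_{\mu_k\le c/\eps}e^{-t\mu_k/2}(1+\mu_k)^{6d}\le C(1+t^{-\kappa})e^{-t\lambda_{K'}/4}.
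\]
By \eqref{weyl}, the same bound holds for the terms $k\ge K'$ in the series for $\mathsf H$.

\step{Step 2, the low modes:} For $1\le k<K'$ we have $|e^{-t\mu_k}-e^{-t\lambda_k}|\le P\rho\,te^{-t\lambda_k/2}$. So replacing $\mu_k$ by $\lambda_k$ costs at most $C(1+t^{-\kappa})\rho$ in total. Let
\[
\Pi_l(i,j)=\sum_{k<l}\big(v_k(i)v_k(j)-\phi_k(x_i)\phi_k(x_j)\big).
\]
Summation by parts writes the remaining error as
\[
\sum_{l=1}^{K'}\big(e^{-t\lambda_{l-1}}-e^{-t\lambda_l}\big)\Pi_l+e^{-t\lambda_{K'}}\Pi_{K'} .
\]
The last term is bounded as in Step 1, since $|\Pi_{K'}|\le C(1+\lambda_{K'})^\kappa$. Put $\gamma_l=\min(1,\lambda_l-\lambda_{l-1})$. The sum $\sum_{k<l}\phi_k\otimes\phi_k$ is unchanged by an orthogonal change of basis. Hence Proposition \ref{prop:block} and \eqref{chi} give $\gamma_l|\Pi_l|\le C(1+\lambda_l)^\kappa\cR$. Also $e^{-t\lambda_{l-1}}-e^{-t\lambda_l}\le C\gamma_le^{-t\lambda_{l-1}/2}$. The gaps cancel, and the sum is at most $C(1+t^{-\kappa})\cR$.

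For $\tilde v_k$, use the first bound of \eqref{Zv} in Step 1 and the second in Step 2. \qed

\section{Proofs of Theorems \ref{thm:exp} and \ref{thm:low}}\label{sec:low}

In this section constants may depend on the fixed eigenvalue $\lambda$ and on the fixed test functions. The event of Section \ref{sec:spec} has probability tending to one. Define
\[
\cQ_{\alpha,\alpha'}(u,g)=\cE_{\alpha,\alpha'}(u,g)-\frac\lambda2\iint k_\eps(x,y)\big((ug)(x)+(ug)(y)\big)\,d\alpha(x)\,d\alpha'(y),
\]
and put $\cQ=\cQ_{\nu,\nu}$. Thus $\cQ(\psi,\psi')=\langle(-L-\lambda)\psi,\psi'\rangle$.

\subsection{The second order expansion}

\begin{proposition}\label{prop:Q}
For fixed smooth $f$, we have $\cQ(Jf)=\cQ_{w,w}(f)+\mathcal C(f)/N+o_P(\rho)$, where
\[
\mathcal C(f)=(4\pi)^{-d/2}\int\Big[\big(1-3^{-d/2}\big)\lambda f^2-\big(2-\tfrac43\,3^{-d/2}\big)|\nabla f|^2\Big]\frac1\pp .
\]
\end{proposition}

\begin{proof}
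Write $\chi=\chi_f$. By \eqref{Kexp}, we have $2\cQ_{V,\alpha}(f)=\int F\,d\alpha$ for every $\alpha$, where $F=2(|\nabla f|^2-\lambda f^2)+O(\eps^2)$ in each $C^j$ norm.

Expand $\cQ(Jf)$ using Lemma \ref{lem:nu}. Count $\eta_1$ and $\nabla\chi$ as having order one, and $\eta'$ and $\chi$ as having order two. By Lemma \ref{lem:calc}, terms of order three or more are $O(\int\Xi^3+\Xi^6)=O(\rho^{3/2})$. By \eqref{cancel} with $g=\chi$,
\[
4\cE_{V,\eta_1}(f,\chi)+\cE_{V,V}(\chi)=-\cE_{V,V}(\chi)+O(\rho^{3/2}).
\]
Also $\cQ_{V,V}(f)+\int F(w-1)=\cQ_{w,w}(f)+O(\eps^4)$. We obtain
\[
\cQ(Jf)=\cQ_{w,w}(f)+T_1+T_2+O(\rho^{3/2}),
\]
where
\begin{align*}
T_1&=\int\big[(I-\K)F-b^*F+2\B^*(\cL_Vf-\lambda f\,\K1)\big]\,d\xi,\\
T_2&=\cE_{\eta_1,\eta_1}(f)-\cE_{V,V}(\chi)+\int F\,d\eta_2-\lambda\int f^2\,\K\eta_1\,d\eta_1 .
\end{align*}
The integrand in $T_1$ is deterministic and of size $O(\eps)$. So $T_1$ has mean zero and standard deviation at most $C\eps/\sqrt n\le C\eps^{d/2}\rho$.

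Next, $T_2=\iint U\,d\xi\,d\xi$ with a deterministic kernel $U\in\cK$. Write $\xi=\frac1n\sum_j(\delta_{x_j}/\pp(x_j)-V)$. The off-diagonal part of the double sum has mean zero and variance at most $Cn^{-2}\eps^{-d}=C\eps^d/N^2$. The diagonal part has mean $\frac1n\int U(x,x)/\pp(x)+O(1/n)$ and variance at most $C/(nN^2)$. It remains to find $\lim\eps^dU(x,x)$.

After the substitution $y=\exp_x(\eps u)$, dominated convergence reduces this to Gaussian integrals in $\mathbb R^d$. Put $\tau_j=(4\pi j)^{-d/2}$ and $\Psi(x,y)=k_\eps(x,y)(f(x)-f(y))^2/2\eps^2$. The limits of $\eps^d$ times the diagonal values are
\[
\K^j\to\tau_j,\qquad\K\Psi,\ \Psi\K\to\tfrac12\tau_2|\nabla f|^2,\qquad\eps^{-2}\B^*\B\to\tau_2|\nabla f|^2,
\]
and $\frac23\tau_3|\nabla f|^2$ for both $\K\Psi\K$ and $\eps^{-2}\B^*\K\B$. Note also that $\Psi(x,x)=0$. The four terms of $T_2$ therefore contribute as follows:
\[
\begin{array}{l|l}
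\text{kernel}&\text{limit of }\eps^d\times\text{diagonal value}\\ \hline
(I-\K)\Psi(I-\K)&(\frac23\tau_3-\tau_2)|\nabla f|^2\\[2pt]
-\eps^{-2}\B^*\big((\K1)I-\K\big)\B&(\frac23\tau_3-\tau_2)|\nabla f|^2\\[2pt]
\K F\K-F\K&2(\tau_2-\tau_1)(|\nabla f|^2-\lambda f^2)\\[2pt]
-\lambda(I-\K)f^2\K(I-\K)&-\lambda(\tau_1-2\tau_2+\tau_3)f^2
\end{array}
\]
The sum is $(\tau_1-\tau_3)\lambda f^2-(2\tau_1-\frac43\tau_3)|\nabla f|^2$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
For $f\in E(\lambda)$ and smooth $g$, \eqref{Dexp} gives
\begin{equation}\label{pop}
\cQ_{w,w}(f,g)=\int g\,(-L_\eps f-\lambda f)\,w\,\K w=-\eps^2\int g\,\cD f+O(\eps^4).
\end{equation}
Also $|\nabla f|^2=\lambda f^2+\frac12\Delta(f^2)$. By Proposition \ref{prop:Q} and polarization in a fixed basis, the form $f\mapsto\cQ(Jf)$ on $E(\lambda)$ is within $o_P(\rho)$ of the form in the theorem.

Let $\{f_k\}$ be the basis of $E(\lambda)$ given by Proposition \ref{prop:block}. Since $\mu_k-\lambda=O(\rho)$ and $\|v_k-Jf_k\|_{1,2}=O(\rho)$, we have $\cQ(Jf_k,Jf_l)=(\mu_k-\lambda)\delta_{kl}+O(\rho^2)$. Weyl's perturbation inequality for symmetric matrices completes the proof.
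\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}

Write $\lambda=\lambda_k$.

\step{Part (a):} For $f\in E(\lambda)$ of unit norm, $\int f\,\cD f\ge\frac12\lambda^2-C\lambda^{3/2}$ with $C$ independent of $\lambda$. The bracket in Theorem \ref{thm:exp} is at least $c\lambda-C$, again with constants independent of $\lambda$. So for large $\lambda$ the quadratic form is at most $-c\rho$ on the unit sphere of $E(\lambda)$.

\step{Part (b):} Here $\delta\to0$ and $\eps^2\le N^{-1/2}=o(\delta)$. Let $f$ attain the minimum in $\err_k$. Since $\err_k\to0$, we have $\|f\|_{L^2}\to1$. The matrix $\eps^2(-L-\mu_k)$ annihilates $v_k$, and its $\ell^\infty$ operator norm is at most $2$. As in Step 1 of Proposition \ref{prop:cons},
\[
\eps^2(\K\nu)(-L-\mu_k)f=-\B\eta_1+O\big(\eps(\eps+\delta)^2\big).
\]
With $a_f=\eps^{-1}\B(I-\K)\in\cK$, it follows that
\[
\eps\max_j|a_f\xi(x_j)|\le C\err_k+o(\eps\delta).
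\]
We have $|\nabla a_f\xi|\le C\delta/\eps$. Since $N/\log n\to\infty$, every point of $M$ lies within $o(\eps)$ of the sample with probability tending to one. Moreover, $f\mapsto a_f\xi$ is a linear map from $E(\lambda)$ to $L^\infty$ of norm at most $C\delta$. By a finite net argument it suffices to prove the following: for each fixed $f\in E(\lambda)$ of unit norm, $\sup_M|a_f\xi|\ge c\delta$ with probability tending to one, where $c$ does not depend on $f$.

There is a ball of radius $c$ on which $|\nabla f|\ge c$. Let $k_1$ be the Gaussian kernel on $\mathbb R^d$ with $\eps=1$. Then
\[
\eps^da_f(z,\exp_z\eps u)\to-2\nabla f(z)\cdot\nabla(k_1-k_1*k_1)(u),
\]
so $\int a_f(z,y)^2\,dV(y)\asymp\eps^{-d}$ for $z$ in this ball. Choose at least $c\eps^{-d/2}\ge cn^{d/(2d+8)}$ points $z_i$ in it such that the balls $B_i=B(z_i,\sqrt\eps)$ are disjoint. Put $X_i=\int_{B_i}a_f(z_i,y)\,d\xi(y)$. By Gaussian decay, $X_i=a_f\xi(z_i)+o(\delta)$.

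Replace the sample by a Poisson process of intensity $n\pp$, keeping the factor $1/n$ in $\mathsf P_n$. The $X_i$ become independent. For $0<t\le2N$, writing $y_i=t\,a_f(z_i,\cdot)/(n\pp)$,
\[
\log\mathbb Ee^{tX_i}=n\int_{B_i}(e^{y_i}-1-y_i)\,\pp\asymp t^2/N .
\]
Apply the Paley--Zygmund inequality to $e^{tX_i}$, with $t=\gamma\sqrt{N\log n}$. This gives $\mathbb P(X_i\ge c\gamma\delta)\ge\frac14n^{-C\gamma^2}$ for large $n$. For a small constant $\gamma$, we conclude that $\mathbb P(\max_iX_i<c\gamma\delta)\le e^{-n^c}$. Conditioning the process to have exactly $n$ points multiplies this bound by at most $C\sqrt n$.

\step{Part (c):} Here $\rho\sim\eps^2$. Choose $l\ne k$ with $\int\phi_l\,\cD\phi_k\ne0$, and put $u=J\phi_l$. Choose the sign of $\phi_k$ so that $e=v_k-J\phi_k$ satisfies $\|e\|_{1,2}=O(\rho)$. By \eqref{forms}, $\langle J\phi_k,u\rangle=O(\rho)$ and
\[
\cQ(J\phi_k,u)=(\mu_k-\lambda)\langle v_k,u\rangle-\cQ(e,u)=-(\lambda_l-\lambda)\langle e,u\rangle+O(\rho^2).
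\]
By Proposition \ref{prop:Q} and \eqref{pop}, the left side is $-\eps^2\int\phi_l\,\cD\phi_k+o_P(\eps^2)$. Hence $|\langle e,u\rangle|\ge c\eps^2$. Next, \eqref{chi} gives $\mathbb E\|\chi_{\phi_k}\|_2^2\le C\eps^2/N=o(\eps^4)$. The minimizer in $\err_k$ is $t\phi_k$ with $t\to1$. Therefore $\langle v_k-t\phi_k,u\rangle=\langle e,u\rangle+o_P(\eps^2)$, and $\err_k\ge c\eps^2$.

\step{Part (d):} For those $n$ with $\eps\delta\le\rho$, use (a). For the other $n$ we have $n\eps^{d+2}<\log n$ and $N\eps^2\log n>1$. So the hypotheses of (b) hold along them for large $n$, and we add the bounds (a) and (b). \qed

\section{Discussion}

The error of the kernel normalized GL has three parts: the smoothing bias $\eps^2$, a finite sample bias $1/(n\eps^d)$, and a local fluctuation $\eps\sqrt{\log n/(n\eps^d)}$ of the eigenvectors. Proposition \ref{prop:block} identifies the fluctuation as the corrector $\chi_f$. It also shows that the eigenvectors converge in $L^2(m)$ at the rate $\rho$, with no logarithm.

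Several questions remain open. Our constants depend on finitely many derivatives of $M$ and $\pp$, more than appear in the constants of \cite{DWW,GLV,Divol}, and we have not optimized the exponent $\kappa$. The lower bounds concern this particular estimator with $\eps\to0$ and $n\eps^d\to\infty$, and they are not minimax bounds. Finally, the cancellation \eqref{mass} is specific to the kernel normalization. Other normalizations and manifolds with boundary would require different correctors, and are not covered here.

\appendix

\section{Proof of Lemma \ref{lem:random}}

Let $\{z_a\}$ be a maximal $\eps$-separated subset of $M$. It has at most $C\eps^{-d}\le Cn$ elements. Assumption \ref{ass:band} forces $n$ to be large.

\step{Step 1, the noise:} Let $\mathcal H_a$ be the completion of $C_c^\infty(B(z_a,3\eps))$ in the Hilbert norm
\[
\|g\|_a^2=\eps^{-d}\sum_{j\le d}\eps^{2j}\int|\nabla^jg|^2 .
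\]
The Sobolev embedding gives $\|g\|_\infty\le C\|g\|_a$. Put
\[
\Xi_a=\eps^{-d}\|\xi\|_{\mathcal H_a^*},\qquad\Xi_0(x)=\max_ae^{-|x-z_a|/\eps}\,\Xi_a .
\]
Then $\Xi_0$ is a weight, $\xi\preceq\Xi_0$, and $\int\Xi_0^q\le C\eps^d\sum_a\Xi_a^q$ for $q\ge1$.

In $\mathcal H_a^*$, the element $\eps^{-d}\xi$ is the centered sum of the vectors $\delta_{x_j}/(N\pp(x_j))$. These have norm at most $C/N$, and they vanish unless $x_j\in B(z_a,3\eps)$. Hence $\mathbb E\Xi_a^2\le C/N$. By Lemma \ref{lem:conc}(a),
\[
\mathbb P\big(\Xi_a>C(N^{-1/2}+\sqrt{u/N}+u/N)\big)\le e^{-u}.
\]
This gives the bound on $\|\Xi_0\|_{L^\infty}$, and also $\mathbb E\Xi_a^q\le C_qN^{-q/2}$.

Fix $q=6s(d+3)$ and let $X=(\eps^d\sum_a\Xi_a^q)^{1/q}$. Then $\mathbb EX\le CN^{-1/2}$. We apply Lemma \ref{lem:conc}(a) in the $\ell^q$ sum of the spaces $\mathcal H_a^*$. The balls have bounded overlap, so we may take $b=C\eps^{d/q}/N$. A functional of norm one is a family $(g_a)$ with $\sum_a\|g_a\|_a^{q/(q-1)}=1$, and hence $\sum_a\|g_a\|_a^2\le1$. Therefore
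\[
\sigma^2\le\sup_{(g_a)}\ Cn\eps^{2d/q}N^{-2}\int\Big(\sum_ag_a\Big)^2\le C\eps^{2d/q}/N .
\]
With probability at least $1-n^{-\beta-1}$, \eqref{logs} now gives
\[
\|\Xi_0\|_{L^q}\le CX\le C\big(N^{-1/2}+\eps^{d/q}(\delta+\delta^2)\big)\le C\sqrt\rho .
\]

\step{Step 2, the holes:} Fix a small constant $c_0$. Let $R_a$ be the least integer $j\ge1$ with $\mathsf P_n(B(z_a,j\eps))\ge c_0\eps^d$. A ball $B(z_a,j\eps)\ne M$ has probability at least $2c_0(j\eps)^d$. So Chernoff's bound gives
\[
\mathbb P(R_a>j)\le e^{-cNj^d}.
\]
We have $\hat q\le C(1+\Xi_0)$. For $x\in B(z_a,\eps)$, restricting the integral $\theta\nu(x)$ to $B(z_a,R_a\eps)$ gives
\[
\theta\nu(x)\ge\frac{c\,e^{-(R_a+1)^2-(R_a+1)}}{1+\Xi_0(x)}\ge\frac{c\,e^{-6R_a^2}}{1+\Xi_0(x)} .
\]
Thus we can take
\[
\Lambda(x)=C\Big[(1+\Xi_0(x))\max_ae^{6R_a^2-|x-z_a|/\eps}\Big]^{d+3}.
\]
By Step 1 and the Cauchy--Schwarz inequality, it remains to show that $\eps^d\sum_ae^{6qR_a^2}\le C$.

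Let $j_*=\lceil(C_1\log n/N)^{1/d}\rceil$, where $C_1$ is so large that $\max_aR_a\le j_*$ with probability at least $1-n^{-\beta-1}$. This $C_1$ does not depend on $C_0$. If $j_*=1$ we are done. Otherwise $N<C_1\log n$. In both of the cases $d\ge2$ and $d=1$, Assumption \ref{ass:band} yields
\[
j_*^2\le\frac{C\log n}{C_0},\qquad j^2\le\frac{CNj^d}{C_0}\quad\text{for }1\le j\le j_* .
\]
Let $Y=\eps^d\sum_ae^{6q\min(R_a,j_*)^2}$. If $C_0$ is large, then $e^{6qj_*^2}\le n^{1/10}$ and
\[
\mathbb EY\le C\sum_{j\le j_*}e^{6qj^2-cN(j-1)^d}\le C .
\]
Moving one sample point affects at most $Cj_*^d\le C\log n$ terms of $Y$. So it changes $Y$ by at most $Cn^{-9/10}(\log n)^2$. By Lemma \ref{lem:conc}(b), $Y\le\mathbb EY+1$ with probability at least $1-n^{-\beta-1}$. \qed

\section{Proof of Lemma \ref{lem:Z}}

Let $\|g\|_{C^1}\le1$. Write $\omega_d=|S^{d-1}|/d$ and
\[
\pi(x)=\int_{B(x,\eps)}\pp=\omega_d\eps^d\pp(x)(1+O(\eps^2)).
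\]
Given $x_1=x$, the variable $\mathbb N(1)-1$ is binomial with parameters $n-1$ and $\pi(x)$. So the conditional mean of $1/\mathbb N(1)$ is $(1-(1-\pi)^n)/(n\pi)$. Therefore
\[
\mathbb EZ(g)=\int g+O(\eps^2+e^{-cN})=\int g+O(\rho).
\]
Deleting $x_1$ from the sample changes $Z(g)$ by
\[
Y=\omega_d\eps^d\Bigg[\frac{g(x_1)}{\mathbb N(1)}-\sum_{j\ne1,\ x_j\in B(x_1,\eps)}\frac{g(x_j)}{\mathbb N(j)(\mathbb N(j)-1)}\Bigg].
\]
By \eqref{count}, we always have $|Y|\le C\eps^d$. We claim that $\|Y\|_{L^q(\mathbb P)}\le C_q\,\rho\,n^{-3/5}$ for every fixed $q$.

If $N\le n^{1/10}$, then $\eps^d\le n^{-9/10}$ and $\rho\ge n^{-1/10}$, and the claim follows. If $N>n^{1/10}$, Bernstein's inequality gives $\mathbb N(j)=n\pi(x_j)(1+O(\delta))$ for all $j$, outside an event of probability $n^{-2q}$. When this holds, the two terms in $Y$ cancel to leading order, and
\[
|Y|\le\frac{C(\delta+\eps)}n\le\frac{C\sqrt{\rho\log n}}n\le C\rho\,n^{-3/5}
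\]
by \eqref{logs}. The exceptional event contributes at most $Cn^{-2}$ to the norm. This proves the claim.

By Lemma \ref{lem:conc}(c), $\|Z(g)-\mathbb EZ(g)\|_{L^q(\mathbb P)}\le C_q\,\rho\,n^{-1/10}$. Take $q=10(\beta+3)$, and apply Markov's inequality and a union bound over the products $\phi_k\phi_l$. \qed

\end{document}
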